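\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}

\title{Non-acyclic spaces of line transversals from halved slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Tancer refuted a conjecture of Cheong, Goaoc and Holmsen by
constructing, for each $n\ge 1$, finitely many pairwise disjoint open convex
sets in $\R^{3n}$ whose space of line transversals has nonzero reduced homology
in dimension $n-1$. We give a short proof of their theorem that uses only
linear inequalities and handles compact and open sets at once. It needs just
$n+3$ sets and works in $\R^d$ for all $d\ge n+2$. In particular, the
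conjecture, which holds in $\R^3$, fails in every higher dimension.
\end{abstract}

\section{Introduction}

A \emph{line transversal} to a family $\FF$ of sets in $\R^d$ is a line
intersecting all sets of $\FF$. These lines form a subspace of the space of all
lines in $\R^d$, whose topology we recall in Section~\ref{s:compact}.

The following statement is a theorem of Cheong, Goaoc and Holmsen for
$d=3$~\cite[Theorem~1.3]{cgh24}, and they proposed it for all $d$.

\begin{conjecture}[Conjecture~4.5 of~\cite{cgh24}]
\label{c:cgh}
The line transversals to two or more pairwise disjoint open convex sets in
$\R^d$ form a space all of whose connected components are acyclic.
\end{conjecture}

Jiang and Tancer~\cite{jt26} showed that the conjecture is false. We reprove
both their result for compact sets and their main result for open sets by a
different construction. Their statements follow from the theorems below by
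taking $d=3n$, which is allowed because $3n\ge n+2$. (Throughout, $\tilde H_*$
is reduced singular homology with coefficients in any nonzero ring.)

\begin{theorem}
\label{t:compact}
Let $n\ge1$ and $d\ge n+2$. Then $\R^d$ contains $n+3$ pairwise disjoint
compact convex sets whose space of line transversals $\LL$ satisfies
$\tilde H_{n-1}(\LL)\ne0$.
\end{theorem}

\begin{theorem}
\label{t:open}
Let $n\ge1$ and $d\ge n+2$. Then $\R^d$ contains $n+3$ pairwise disjoint
bounded open convex sets whose space of line transversals $\LL$ satisfies
$\tilde H_{n-1}(\LL)\ne0$.
\end{theorem}

\paragraph{Remarks.}
Theorem~\ref{t:open} with $n=2$ refutes Conjecture~\ref{c:cgh} with five sets
for every $d\ge4$. The smallest counterexample in~\cite{jt26} has seven sets in
$\R^6$. Like~\cite{jt26}, we do not determine the homotopy type of $\LL$.

We keep the outer scheme of Jiang and Tancer, which is to map a sphere into
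$\LL$ and then map $\LL$ back onto the sphere. For the second map, they use
$3n+1$ sets with empty interior that confine all transversals to a product of
hyperbolic paraboloids. This confinement is lost when the sets are enlarged, so
their passage to open sets needs an approximation lemma for transversals, a
uniform bound on angles and a tubular neighborhood. Our second map just reads
off part of the direction of the line. It is well defined because an affine
function of one variable cannot be negative, then positive, then negative
again. This reason applies directly to open sets, and so none of those three
steps is needed.

\paragraph{Motivation and background.}
Helly-type questions about lines have a long history, a classical result being
Hadwiger's transversal theorem in the plane~\cite{hadwiger57}. The topology of
spaces of transversals matters for them because Helly numbers can be bounded in
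terms of the homology of intersections~\cite{cgg14,gpptw17}.

Studying transversals through their directions is a standard idea;
see~\cite{bgp08,cgg14,cgh24}. In particular, the proof of
Conjecture~\ref{c:cgh} for $d=3$ excludes a direction by enclosing the sets in
open halfspaces that no line of this direction can meet
simultaneously~\cite[Section~3]{cgh22}. Our Lemma~\ref{l:slope} is an
obstruction of the same kind. The case $n=1$ of Theorem~\ref{t:compact} is
already in the concluding section of~\cite{cgh22}, where every compact subset of
$\R$ is realized by the transversals to four disjoint compact convex sets in
$\R^3$.

\section{Proof of Theorem~\ref{t:compact}}
\label{s:compact}

Fix $n\ge1$ and $d\ge n+2$. We write points of $\R^d$ as $(t,x)$, where
$t\in\R$ and $x=(x_1,\dots,x_{d-1})$, and we let $[k]:=\{1,\dots,k\}$.

\paragraph{The space of lines.}
As in~\cite{jt26}, the set of lines carries the quotient topology given by the
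map that sends two distinct points to the line through them. A line $\ell$ on
which $t$ is not constant is the graph $\{(t,x(t))\colon t\in\R\}$ of a unique
affine map $x(t)=a+tv$. For such a line, we record the first $n$ slopes:
\[
  \sigma(\ell):=(v_1,\dots,v_n)\in\R^n.
\]
The line depends continuously on $(a,v)$, since it is spanned by $(0,a)$ and
$(1,a+v)$. The map $\sigma$ is continuous too, since the pairs $(t,x),(t',x')$
spanning such lines form the open set $\{t\neq t'\}$, on which
$v=(x'-x)/(t'-t)$ is continuous.

\paragraph{The idea for $n=1$.}
In $\R^3$, take the four slabs $|t-j|<\frac12$ for $j=0,1,2,3$, and keep their
halves given respectively by
\[
  2x_1+x_2<0,\qquad x_1>0,\qquad x_2>0,\qquad x_1+2x_2<0.
\]
If $x_1$ were constant along a transversal, it would be positive, and $x_2$
would have to change sign twice. So $\sigma$ never vanishes on transversals.
However, it takes both signs, as the transversals $(t,4t-5,7-4t)$ and
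$(t,3-4t,4t-9)$ show. Hence the space of transversals is disconnected. In
general, we let $n$ coordinates play the role of $x_1$.

\paragraph{Construction for general $n$.}
Put $m:=n+1\le d-1$ and define linear forms
\[
  h_j(x):=x_j\quad\text{for } j\in[m],
  \qquad\qquad
  h_j(x):=-\sum_{i=1}^m\frac{x_i}{|j-i|}\quad\text{for } j\in\{0,m+1\}.
\]
The $n+3$ halved slabs
\[
  U_j:=\bigl\{(t,x)\in\R^d\colon |t-j|<\tfrac12,\ h_j(x)>0\bigr\},
  \qquad j=0,\dots,m+1,
\]
are open and convex, and their ranges of $t$ are pairwise disjoint.

\begin{lemma}
\label{l:slope}
If $\ell$ is transversal to $U_0,\dots,U_{m+1}$, then $\sigma(\ell)$ is defined
and nonzero.
\end{lemma}

\begin{proof}
For each $j$, pick a point of $\ell\cap U_j$ and let $t_j$ be its first
coordinate. Then $t_0<\dots<t_{m+1}$, so $\ell$ is the graph of an affine map
$x(t)$. Suppose that $\sigma(\ell)=0$. Then for every $i\in[n]$ the function
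$x_i(t)$ is constant, and it is positive because $x_i(t_i)>0$. For
$j\in\{0,m+1\}$, the inequality $h_j(x(t_j))>0$ now forces $x_m(t_j)<0$. Thus
the affine function $x_m(t)$ is negative on the whole interval $[t_0,t_{m+1}]$.
This contradicts $x_m(t_m)>0$.
\end{proof}

Next we exhibit a sphere of transversals. Let $S\subseteq\R^n$ be the Euclidean
sphere of radius $\rho:=3m(m+1)$ centered at the origin. Given
$u=(u_1,\dots,u_n)\in S$, put $u_m:=-(u_1+\dots+u_n)$, and let $\ell_u$ be the
graph of the affine map $x^u$ with coordinates
\[
  x^u_i(t):=(t-i)u_i-\frac{|u_i|}{3}+1\quad\text{for } i\in[m],
  \qquad\qquad
  x^u_i(t):=0\quad\text{for } i>m.
\]
Then $\ell_u$ depends continuously on $u$, and $\sigma(\ell_u)=u$. As $S$ is
bounded, we can fix $M$ such that the cube $[-M,M]^d$ contains $(t,x^u(t))$ for
all $u\in S$ and $t\in[0,m+1]$. We define compact convex sets
\[
  C_j:=\bigl\{(t,x)\in[-M,M]^d\colon |t-j|\le\tfrac13,\ h_j(x)\ge1\bigr\}
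  \subseteq U_j,\qquad j=0,\dots,m+1.
\]

\begin{lemma}
\label{l:sphere}
For every $u\in S$, the line $\ell_u$ is transversal to $C_0,\dots,C_{m+1}$.
\end{lemma}

\begin{proof}
For $j\in[m]$, take $t=j+\frac13$ if $u_j\ge0$ and $t=j-\frac13$ otherwise.
Then $h_j(x^u(t))=x^u_j(t)=1$.

For $j\in\{0,m+1\}$, take $t=j$. Then
\[
  h_j(x^u(t))
  =-\sum_{i=1}^m\frac{j-i}{|j-i|}\,u_i
   +\sum_{i=1}^m\frac{|u_i|}{3|j-i|}
   -\sum_{i=1}^m\frac1{|j-i|}
  \ \ge\ 0+\frac{\rho}{3m}-m=1.
\]
Here the first sum vanishes because the sign of $j-i$ does not depend on
$i\in[m]$ and $\sum_{i=1}^m u_i=0$. For the other two sums we used
$1\le|j-i|\le m$ and $\sum_{i=1}^m|u_i|\ge\|u\|=\rho$.

In both cases $|t-j|\le\frac13$ and $t\in[0,m+1]$, and so $(t,x^u(t))\in C_j$.
\end{proof}

Together, the two lemmas apply to any sets lying between the $C_j$ and the
$U_j$.

\begin{theorem}
\label{t:between}
Suppose that $C_j\subseteq A_j\subseteq U_j$ for $j=0,\dots,m+1$. Then the sets
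$A_0,\dots,A_{m+1}$ are pairwise disjoint, and their space of line transversals
$\LL$ satisfies $\tilde H_{n-1}(\LL)\ne0$.
\end{theorem}

\begin{proof}
Disjointness is inherited from the $U_j$. By Lemmas~\ref{l:sphere}
and~\ref{l:slope}, respectively, we have well-defined continuous maps
\[
  g\colon S\to\LL,\quad g(u):=\ell_u,
  \qquad\text{and}\qquad
  f\colon\LL\to S,\quad f(\ell):=\rho\,\frac{\sigma(\ell)}{\|\sigma(\ell)\|}.
\]
Since $\sigma(\ell_u)=u$, the composition $f\circ g$ is the identity of the
$(n-1)$-sphere $S$. Therefore $g$ induces an injection of
$\tilde H_{n-1}(S)\neq0$ into $\tilde H_{n-1}(\LL)$.
\end{proof}

The choice $A_j:=C_j$ proves Theorem~\ref{t:compact}.

\section{Open sets---proof of Theorem~\ref{t:open}}

For $j=0,\dots,m+1$, the set
\[
  A_j:=U_j\cap(-M-1,M+1)^d
\]
is bounded, open and convex, and $C_j\subseteq A_j\subseteq U_j$. Applying
Theorem~\ref{t:between} to these $n+3$ sets proves Theorem~\ref{t:open}. \qed

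\end{document}
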